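# Large deviations for arbitrary probability graphons and exchangeable arrays

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dionigi and Zucal proved a large deviation principle (LDP) in the cut metric for graphs with i.i.d. edge weights in a compact space. We prove an LDP for samples from a general probability graphon over any Polish space. The only hypothesis is a tightness condition, which is also necessary for a good rate function. For simple graphs this gives the LDP at speed $n^2$ for every $W$-random graph, the case left open by Grebík and Pikhurko. These results follow from a theorem for exchangeable arrays of any dimension $r$, at each of the speeds $n,n^2,\dots,n^r$ and at the intermediate speeds.

## 1. Introduction

Throughout, $Z$ is a Polish space with a fixed point $o$, and $\mathcal P(Z)$ is its space of probability measures with the weak topology. We write $H(\cdot|\cdot)$ for relative entropy and $\lambda$ for Lebesgue measure on $[0,1]$. A rate function is *good* if its level sets are compact.

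A *probability graphon* is a symmetric Borel map $W:[0,1]^2\to\mathcal P(Z)$. The cut distance of [1] is
$$\delta_\square(U,W)=\inf_\sigma\sup_{S,T}\,d_{LP}\Big(\int_{S\times T}U(x,y)\,dx\,dy,\ \int_{S\times T}W(\sigma x,\sigma y)\,dx\,dy\Big),$$
where $d_{LP}$ is the Lévy–Prokhorov distance and $\sigma$ ranges over measure-preserving bijections. Identifying graphons at distance zero gives a metric space $\widetilde{\mathcal W}(Z)$. A weighted graph is viewed as a step graphon whose values are Dirac masses, with $\delta_o$ on the diagonal blocks.

The random weighted graph $\mathbb G(n,W)$ is obtained by choosing independent uniform $\xi_1,\dots,\xi_n\in[0,1]$ and then giving the edges $ij$ conditionally independent weights with laws $W(\xi_i,\xi_j)$.

### 1.1 Previous results

* Chatterjee and Varadhan [4] proved the LDP at speed $n^2$ for $Z=\{0,1\}$ and constant $W$.
* Dionigi and Zucal [8] proved it for compact $Z$ and constant $W\equiv\nu$, with speed $n^2/2$ and rate $\int H(U(x,y)|\nu)\,dx\,dy$. They left non-compact $Z$ for future work.
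* Grebík and Pikhurko [11] treated every $W$ over $Z=\{0,1\}$ at all speeds other than order $n^2$. At speed $n^2$ they treated step graphons, building on Borgs, Chayes, Gaudio, Petti and Sen [3]. They also treated degenerate cases, such as $\{0,1\}$-valued graphons, where the rate takes only the values $0$ and $\infty$. The general case at speed $n^2$ was left open, and I know of no later solution.
* For exchangeable sequences, see Dinwoodie and Zabell [9] and Wu [18].
* For hypergraphs with i.i.d. Bernoulli edges, Cook, Dembo and Pham [5] proved quantitative large deviation bounds, which also apply in sparse regimes.

Sparse models, and models with deterministic vertex positions [7, 14], are not considered here.

### 1.2 The new result for graphs

Call $W$ *tight* if for every $\delta>0$ there is a compact $K\subset Z$ with $W(x,y)(Z\setminus K)\le\delta$ for almost every $(x,y)$.

For $\rho\in\mathcal P([0,1])$ put $W_\rho(x,y)=W(\tau x,\tau y)$, where $\tau$ is any Borel map pushing $\lambda$ to $\rho$. Following [11], let $\mathrm{RN}(W)$ be the $\delta_\square$-closure of $\{W_\rho:\rho\ll\lambda\}$.

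**Theorem 1.** *Let $Z$ be Polish and let $W$ be any probability graphon. Then $\mathbb G(n,W)$ satisfies an LDP in $\widetilde{\mathcal W}(Z)$ at speed $n^2/2$ with a good rate function if and only if $W$ is tight. In that case the rate function is*
$$I_W(U)=\min\Big\{\int_{[0,1]^2}H\big(u(x,y)\,\big|\,v(x,y)\big)\,dx\,dy\ :\ \delta_\square(u,U)=0,\ v\in\mathrm{RN}(W)\Big\}.$$

A constant graphon $W\equiv\nu$ is always tight, and its rate is $\int H(U|\nu)$. So the main theorem of [8] holds on every Polish space, with no condition on $\nu$.

If $Z$ is compact, every $W$ is tight. Taking $Z=\{0,1\}$ settles the case left open in [11].

One cannot obtain Theorem 1 simply by approximating $W$ in $L^1$ by step graphons. For $Z=\{0,1\}$, plant rescaled copies of a countable dense family of graphons on small disjoint diagonal squares. This changes $W$ on an arbitrarily small set, yet it makes $I_W$ vanish identically.

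### 1.3 The general theorem

Fix $r\ge1$ and let $Z_n=Z^{\binom{[n]}r}$. Let $\mathcal E$ be the space of laws on $Z^{\binom{\mathbb N}r}$ that are invariant under permutations of $\mathbb N$, with the weak topology. For $\pi\in\mathcal E$, write $\pi_n$ for its marginal on $Z_n$. Let $\mathcal D\subset\mathcal E$ be the closed subset of *dissociated* laws, under which subarrays on disjoint vertex sets are independent.

For a family $y$ indexed by sets and a map $\varphi$, write $(y^\varphi)_A=y_{\varphi(A)}$. For $z\in Z_n$ we set $(z^\varphi)_e=o$ when $\varphi$ is not injective on $e$.

The *empirical law* $L(z)\in\mathcal D$ is the law of $z^\varphi$, where $\varphi(1),\varphi(2),\dots$ are i.i.d. uniform in $[n]$. The map $L:Z_n\to\mathcal D$ is continuous. The topology of $\mathcal D$ is that of convergence of all sampled weighted subhypergraphs. For $r=2$ it is the cut topology (Section 7).

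Let $X$ be any exchangeable array, with law $\mu\in\mathcal E$, and put $L_n=L(X|_{[n]})$.

We use the Aldous–Hoover–Kallenberg theorem ([13, Theorem 7.22 and Lemma 7.35]; see [2] for the set-indexed form). It allows us to assume that
$$X_e=w\big((\xi_A)_{A\subseteq e}\big).$$
Here the $\xi_A$, for finite $A\subset\mathbb N$, are i.i.d. with law $\lambda$. The function $w:[0,1]^{2^{[r]}}\to Z$ is Borel and invariant under permutations of $[r]$. If the law is dissociated, $w$ can be chosen not to depend on $\xi_\emptyset$. We call $|A|$ the *level* of $\xi_A$.

**Speeds.** A sequence $s_n\to\infty$ is *admissible* if $s_n/n^i$ has a limit in $[0,\infty]$ for each $i=1,\dots,r$. Its *order* $j$ is the least $i\le r$ for which this limit is finite, with $j=r+1$ if there is none. Thus $n^{j-1}=o(s_n)$.

The speed is *critical* if $j\le r$ and $\lim s_n/n^j>0$. Constant factors only rescale the rate, so we normalise critical speeds to $s_n=\binom nj$.

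**The rate function.** For $\pi\in\mathcal E$ and $U\in\mathcal D$, define
$$h_s(\pi)=\limsup_{n\to\infty}\frac{H(\pi_n|\mu_n)}{s_n},\qquad I_s(U)=\inf\Big\{\liminf_i h_s(\pi^i):\ \pi^i\to U\text{ in }\mathcal E\Big\}.$$
The function $I_s$ is lower semicontinuous and does not depend on the choice of $w$.

**Tilts.** A *tilt of order $j$* consists of an integer $k\ge1$ and a family $q=(q_A)_{A\subseteq[k],\,|A|\le j}$ in $\mathcal P([0,1])$, with all $H(q_A|\lambda)$ finite.

Give the vertices i.i.d. uniform labels $\varphi(i)\in[k]$. Given the labels, draw the $\xi_A$ independently. Use the law $q_{\varphi(A)}$ if $|A|\le j$ and $\varphi$ is injective on $A$, and use $\lambda$ otherwise. Let $\mu^q\in\mathcal E$ be the resulting law of $X$. Put
$$\operatorname{cost}(q)=\binom kj^{-1}\sum_{|A|=j}H(q_A|\lambda),$$
with cost $0$ if $k<j$. Tilts of order $j-1$ are the same thing as tilts of order $j$ with cost $0$.

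Let $\mathcal R_j$ be the set of $U\in\mathcal D$ that are limits of laws $\mu^q$ with $q$ of order $j$. For a critical speed of order $j$, define
$$J_s(U)=\inf\Big\{\liminf_i\operatorname{cost}(q^i):\ q^i\text{ of order }j,\ \mu^{q^i}\to U\Big\},$$
with $\inf\emptyset=\infty$. For a non-critical speed of order $j$, let $J_s=0$ on $\mathcal R_{j-1}$ and $J_s=\infty$ elsewhere.

**Tightness.** Let $\kappa_j$ be the conditional law of $X_{[r]}$ given $(\xi_A)_{A\subseteq[r],\,|A|<j}$. We consider the condition

$(\mathrm T_j)$: for every $\delta>0$ there is a compact $K\subset Z$ with $\kappa_j(Z\setminus K)\le\delta$ almost surely.

**Theorem 2.** *Let $X$ be any exchangeable $r$-array with values in a Polish space, and let $s$ be an admissible speed of order $j$.*

1. *We have $I_s=J_s$. At speed $s_n$ and with rate $I_s$, the sequence $L_n$ satisfies the large deviation lower bound for open sets and the upper bound for compact sets.*
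2. *The sequence $L_n$ satisfies a full LDP at speed $s_n$ with a good rate function if and only if $(\mathrm T_j)$ holds. The rate function is then $I_s$.*

*In particular, every exchangeable array with values in a compact metric space satisfies an LDP at every admissible speed.*

At the top speed there is a simpler formula. A *kernel* is a Borel map
$$v:[0,1]^{\{A:\ \emptyset\ne A\subsetneq[r]\}}\to\mathcal P(Z)$$
that is invariant under permutations of $[r]$. Let $[v]\in\mathcal D$ be the law of the array whose entries, given $\xi$, are independent with laws $v((\xi_A)_{\emptyset\ne A\subsetneq e})$. For $r=2$, kernels are probability graphons.

**Theorem 3.** *If $(\mathrm T_r)$ holds and $s_n=\binom nr$, then*
$$I_s(U)=\min\Big\{\int H\big(u(x)\,|\,v(x)\big)\,dx\ :\ u,v\text{ kernels},\ [u]=U,\ [v]\in\mathcal R_{r-1}\Big\}.$$

### 1.4 Method and credit

The lower bound is a change of measure. For the upper bound, we show that a deviation of probability at least $e^{-c\binom nj}$ can be reproduced by a tilt of cost at most $c+o(1)$. The levels are treated in three ways.

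* Levels above $j$ are averaged out by concentration.
* Level $j$ is made nearly independent by conditioning on all variables that meet a few random vertices. This is a version of the pinning lemma of Montanari [15] and Raghavendra–Tan [16]. Jain, Koehler and Risteski [12] used that lemma for mean-field approximation, and regularisation by random vertices appears in [2, 17]. The version below is uniform over bounded measurable test functions that may depend on their location. This is why $w$ needs no regularity.
* Levels below $j$ are frozen at a density point and then blown up. Density points are used in a similar way in [10]. The principle that vertex types are free at speeds much larger than $n$ comes from [11].

## 2. Preliminaries and the lower bound

We use the standard properties of relative entropy: the chain rule, data processing, superadditivity with respect to a product reference measure, joint convexity, joint lower semicontinuity, and Pinsker's inequality. Data processing applied to an indicator gives
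$$Q(A)\log\frac1{P(A)}\le H(Q|P)+\log2.\tag{1}$$

Let $q$ be a tilt of order $j$. Compare the tilted and untilted joint laws of the labels and of $(\xi_A)_{A\subseteq[n]}$. The chain rule and data processing give
$$H(\mu^q_n|\mu_n)\le\binom nj\operatorname{cost}(q)+O_q(n^{j-1}).\tag{2}$$
Hence, for critical and non-critical speeds alike,
$$I_s\le J_s.\tag{3}$$

**Until the end of Section 5, $Z$ is compact.** Then $\mathcal E$ and $\mathcal D$ are compact.

Choose continuous *test functions* $F_l:Z_{m_l}\to[0,1]$, with $m_l\ge r+1$, that include a dense subset of $C(Z_m,[0,1])$ for each $m\ge r+1$. Write $\pi(F)=\int F\,d\pi_m$ for $F$ defined on $Z_m$. The metric
$$d(\pi,\pi')=\sum_{l\ge1}2^{-l}\,|\pi(F_l)-\pi'(F_l)|$$
induces the topology of $\mathcal E$. Note that
$$L_n(F)=n^{-m}\sum_{\varphi:[m]\to[n]}F(X^\varphi).\tag{4}$$
At most a fraction $m^2/n$ of these maps $\varphi$ are non-injective.

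**Lemma 4.** *If $\pi^i\to U\in\mathcal D$, then $\lim_i\limsup_n\mathbb E_{\pi^i}\,d(L_n,U)=0$. Consequently, for every open $O\subset\mathcal D$,*
$$\liminf_n s_n^{-1}\log\mathbb P(L_n\in O)\ge-\inf_OI_s.$$

*Proof.* Let $F\otimes F$ be the product of two copies of $F$ on disjoint vertex sets. By (4) and exchangeability,
$$\mathbb E_\pi\big(L_n(F)-U(F)\big)^2=\pi(F\otimes F)-2\pi(F)U(F)+U(F)^2+O(m^2/n).$$
Since $U(F\otimes F)=U(F)^2$, the first claim follows.

If $U\in O$, we therefore have $p_i:=\liminf_n\pi^i(L_n\in O)\to1$. By (1), for large $i$,
$$\liminf_n s_n^{-1}\log\mathbb P(L_n\in O)\ge-h_s(\pi^i)/p_i.$$
Let $i\to\infty$, and optimise over the sequence $\pi^i$ and over $U\in O$. ∎

## 3. A pinning lemma

Let $j\ge1$ and $N=\binom nj$. Let $Y=(Y_A)_{A\in\binom{[n]}j}$ be a random vector in $[0,1]^N$ with
$$H(\operatorname{Law}(Y)\,|\,\lambda^{\otimes N})\le cN<\infty.$$
For $S\subset[n]$ let $\mathcal F_S=\sigma(Y_A:A\cap S\neq\emptyset)$, and define
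$$q^S_A=\begin{cases}\operatorname{Law}(Y_A\mid\mathcal F_S)&\text{if }A\cap S=\emptyset,\\ \lambda&\text{otherwise.}\end{cases}$$
As for tilts, $\operatorname{cost}(q^S)$ is the average of $H(q^S_A|\lambda)$ over all $j$-sets $A$.

Put $t_0=\lfloor\sqrt n\rfloor$. Independently of $Y$, choose $t$ uniformly from $\{0,\dots,t_0-1\}$, and then a uniform $t$-set $S\subset[n]$. From now on, $\operatorname{avg}_\varphi$ denotes the average over injections $\varphi:[m]\to[n]$.

**Lemma 5.** *We have $\mathbb E\operatorname{cost}(q^S)\le c$. Moreover, let $m\ge j$ and $n\ge n_0(m,j)$. For any Borel functions $G_\varphi:[0,1]^{\binom{[m]}j}\to[0,1]$, put*
$$D_\varphi=G_\varphi(Y^\varphi)-\int G_\varphi\ d\bigotimes_{B\in\binom{[m]}j}q^S_{\varphi(B)}.$$
*Then*
$$\mathbb E\big(\operatorname{avg}_\varphi D_\varphi\big)^2\le\frac{m^2+2mt_0}n+\Big(\frac{8mc}{t_0}\binom{2m}j\Big)^{1/2}.\tag{5}$$

*Proof.* For fixed disjoint $A$ and $S$, let $b(A,S)=\mathbb E\,H(q_A^S|\lambda)$. Apply the chain rule, first revealing the variables that meet $S$. Then apply superadditivity to the conditional law of the remaining variables. This gives
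$$\sum_{A:\,A\cap S=\emptyset}b(A,S)\le cN.$$
The first claim follows, and all $b(A,S)$ are finite.

Let $b_t$ be the average of $b(A,S)$ over disjoint pairs with $|S|=t$. For $n\ge n_0(m,j)$ and $t\le t_0+2m$,
$$0\le b_t\le cN\Big/\binom{n-t}j\le2c.\tag{6}$$

For a $2m$-set $M$ disjoint from $S$, put
$$\Theta(S,M)=\mathbb E\,H\Big(\operatorname{Law}\big((Y_A)_{A\in\binom Mj}\,\big|\,\mathcal F_S\big)\ \Big|\ \bigotimes_{A\in\binom Mj}q^S_A\Big).$$
Enumerate $\binom Mj$ as $A_1,A_2,\dots$. By the chain rule, $\Theta(S,M)$ is the sum over $i$ of the conditional mutual information, given $\mathcal F_S$, between $Y_{A_i}$ and $(Y_{A_1},\dots,Y_{A_{i-1}})$.

Every $j$-subset of $M$ other than $A_i$ meets $M\setminus A_i$. So the earlier variables are measurable with respect to $\mathcal F_{S\cup(M\setminus A_i)}$. Data processing and the chain rule now give
$$\Theta(S,M)\le\sum_{A\in\binom Mj}\mathbb E\,H\big(q_A^{S\cup(M\setminus A)}\,\big|\,q_A^S\big)=\sum_{A\in\binom Mj}\big[b(A,S\cup(M\setminus A))-b(A,S)\big].$$
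Hence the average $\Theta_t$ of $\Theta(S,M)$ over disjoint pairs with $|S|=t$ is at most $\binom{2m}j(b_{t+2m-j}-b_t)$. Summing over $t$, telescoping, and using (6),
$$\frac1{t_0}\sum_{t<t_0}\Theta_t\le\frac{4mc}{t_0}\binom{2m}j.\tag{7}$$

The left side of (5) equals $\mathbb E[D_\varphi D_\psi]$, where $\varphi,\psi$ are independent uniform injections. Outside an event of probability at most $(m^2+2mt_0)/n$, the sets $S$, $\varphi([m])$ and $\psi([m])$ are pairwise disjoint. On the exceptional event we use $|D_\varphi D_\psi|\le1$.

Fix a disjoint triple and let $M=\varphi([m])\cup\psi([m])$. Given $\mathcal F_S$, the product $D_\varphi D_\psi$ is a function of $(Y_A)_{A\in\binom Mj}$ bounded by $1$. Its integral against $\bigotimes_A q^S_A$ is zero, because under that measure the two factors are independent and centred. Pinsker's and Jensen's inequalities therefore give
$$\big|\mathbb E[D_\varphi D_\psi\mid S,\varphi,\psi]\big|\le\sqrt{2\Theta(S,M)}.$$
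Given $t$ and disjointness, the pair $(S,M)$ is uniform. Jensen's inequality and (7) yield (5). ∎

## 4. Proof of Theorem 2 for compact $Z$

Fix an admissible speed $s$ of order $j$. An *environment* on $[n]$ is a value $x$ of $(\xi_A)_{A\subseteq[n],\,|A|<j}$. Let $\mathbb P_x$ be the law under which these variables are frozen at $x$ and the others remain i.i.d. uniform. Put $Y=(\xi_A)_{A\in\binom{[n]}j}$.

For a test function $F$ on $Z_m$, integrate $F(X|_{[m]})$ over the variables of level greater than $j$. The result is a Borel function $G_F(x',y')\in[0,1]$ of the environment $x'$ and the level-$j$ variables $y'$ on $[m]$.

For a family $q=(q_A)_{A\in\binom{[n]}j}$ of probability measures on $[0,1]$, define
$$\Phi_F(x,q)=\operatorname{avg}_\varphi\int G_F(x^\varphi,y')\bigotimes_{B\in\binom{[m]}j}q_{\varphi(B)}(dy'_B),$$
with $\Phi_F=0$ if $m>n$. We write $\Phi_F(x,Y)$ when $q_A=\delta_{Y_A}$ for all $A$, and $\Phi_F(x,\lambda)$ when $q_A=\lambda$ for all $A$.

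### 4.1 The higher levels

**Lemma 6.** *Let $C=rm^{2r}$. For all $x$, all $\varepsilon>0$ and all $n\ge m$,*
$$\mathbb P_x\big(|L_n(F)-\Phi_F(x,\lambda)|>\varepsilon+m^2/n\big)\le2e^{-\varepsilon^2n^j/C},\tag{8}$$
$$\mathbb P_x\big(|L_n(F)-\Phi_F(x,Y)|>\varepsilon+m^2/n\big)\le2e^{-\varepsilon^2n^{j+1}/C}.\tag{9}$$
*If $j=r+1$, the probability in (8) is zero.*

*Proof.* For injective $\varphi$, the symmetry of $w$ shows that $X^\varphi$ is the array built from $\xi^\varphi$. By (4), $\mathbb E_xL_n(F)$ is within $m^2/n$ of $\Phi_F(x,\lambda)$. Likewise, $\mathbb E_x[L_n(F)\mid Y]$ is within $m^2/n$ of $\Phi_F(x,Y)$.

Changing one $\xi_A$ affects only the terms of (4) with $A\subseteq\varphi([m])$. It therefore changes $L_n(F)$ by at most $(m/n)^{|A|}$, and not at all if $|A|>r$. The squares of these bounds, summed over $|A|\ge i\geq1$, total at most
$$\sum_{a=i}^rn^a(m/n)^{2a}\le Cn^{-i}.$$
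McDiarmid's bounded differences inequality with $i=j$ gives (8). Applied conditionally on $Y$ with $i=j+1$, it gives (9). If $j=r+1$, then $L_n$ is determined by $x$. ∎

### 4.2 The lower levels

Let $\Delta_l(x')$ be the dyadic cube of side $2^{-l}$ containing $x'$. Call an environment $x'$ on $[m]$ *good for $F$* if it has no dyadic rational coordinate and
$$\lim_{l\to\infty}\frac1{|\Delta_l(x')|}\int_{\Delta_l(x')}G_F(x'',y')\,dx''=G_F(x',y')\quad\text{for Lebesgue-almost every }y'.\tag{10}$$
For each fixed $y'$, the limit holds for almost every $x'$ by martingale convergence. By Fubini's theorem, almost every $x'$ is good.

Call an environment $x$ on $[n]$ *regular* if $x^\varphi$ is good for $F$, for every test function $F$ and every injection $\varphi:[m]\to[n]$. These are countably many conditions, so almost every environment is regular.

**Lemma 7.** *For $n$ in an infinite set, let $x^n$ be a regular environment on $[n]$, and let $q^n=(q^n_A)_{A\in\binom{[n]}j}$ have finite cost. Then there are tilts $\tilde q^n$ of order $j$ with $\operatorname{cost}(\tilde q^n)=\operatorname{cost}(q^n)$ such that*
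$$\mu^{\tilde q^n}(F)-\Phi_F(x^n,q^n)\to0\quad\text{for every test function }F.$$

*Proof.* Use $k=n$ labels. For $|A|=j$ put $\tilde q_A=q_A^n$. For $|A|<j$ let $\tilde q_A$ be uniform on the dyadic interval of length $2^{-l}$ containing $x^n_A$.

Condition on the labels of $[m]$ being a given injection $\varphi$. Then the environment on $[m]$ is uniform on $\Delta_l((x^n)^\varphi)$. Independently, the level-$j$ variables have the absolutely continuous law $\bigotimes_Bq^n_{\varphi(B)}$, and the higher levels are uniform. By (10) and dominated convergence,
$$\limsup_{l\to\infty}\big|\mu^{\tilde q}(F)-\Phi_F(x^n,q^n)\big|\le m^2/n.$$
Choose $l=l(n)$ so large that the difference is at most $(m^2+1)/n$ for each of the first $n$ test functions. ∎

The scale $l(n)$ may be arbitrarily large. This does no harm, because the cost does not involve the lower levels.

### 4.3 From a deviation to a tilt

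**Proposition 8.** *Let $U\in\mathcal D$. Suppose that along an infinite set of $n$ there are regular environments $x^n$, and numbers $\varepsilon_n\to0$ and $c_n\to c<\infty$, with*
$$\mathbb P_{x^n}\big(d(L_n,U)<\varepsilon_n\big)\ge e^{-c_ns_n}.\tag{11}$$
*Then there are families $q^n$ of finite cost such that*
$$\limsup_n\operatorname{cost}(q^n)\le c,\qquad\Phi_F(x^n,q^n)\to U(F)\ \text{ for every test function }F.\tag{12}$$
*If $s$ is non-critical, one can take $q^n_A=\lambda$ for all $A$. In both cases $J_s(U)\le c$.*

*Proof.* Let $Q_n$ be $\mathbb P_{x^n}$ conditioned on the event in (11). Then $Q_n\le e^{c_ns_n}\mathbb P_{x^n}$, and $L_n(F)\to U(F)$ in $Q_n$-probability.

*Non-critical speed.* Either $s_n=o(n^j)$ or $j=r+1$. By Lemma 6, $L_n(F)-\Phi_F(x^n,\lambda)\to0$ in $Q_n$-probability. Hence $\Phi_F(x^n,\lambda)\to U(F)$.

*Critical speed.* Now $s_n=\binom nj=o(n^{j+1})$. By (9), $\Phi_F(x^n,Y)\to U(F)$ in $Q_n$-probability.

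The law of $Y$ under $Q_n$ has entropy at most $H(Q_n|\mathbb P_{x^n})\le c_n\binom nj$ relative to Lebesgue measure. Apply Lemma 5 to this law, with $G_\varphi=G_F((x^n)^\varphi,\cdot)$. The random family $q^S$ does not depend on $F$, and $\mathbb E\operatorname{cost}(q^S)\le c_n$. By (5), $\Phi_F(x^n,q^S)\to U(F)$ in probability for each $F$.

Consequently there are $\eta_n\to0$ such that the event
$$\sum_l2^{-l}\,\big|\Phi_{F_l}(x^n,q^S)-U(F_l)\big|\le\eta_n$$
has probability at least $1-\eta_n$. The cost is nonnegative, so some outcome in this event has $\operatorname{cost}(q^S)\le c_n/(1-\eta_n)$. Let $q^n$ be the value of $q^S$ at that outcome. This proves (12).

In either case, Lemma 7 gives tilts with $\mu^{\tilde q^n}\to U$ and with the same costs as $q^n$. In the non-critical case the costs are zero, so $U\in\mathcal R_{j-1}$. Thus $J_s(U)\le c$. ∎

### 4.4 Conclusion

Define the local rate
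$$\underline I(U)=-\lim_{\varepsilon\downarrow0}\limsup_n s_n^{-1}\log\mathbb P\big(d(L_n,U)<\varepsilon\big).$$
Lemma 4 and (3) give $\underline I\le I_s\le J_s$.

Suppose $\underline I(U)=c<\infty$. Choose $n_1<n_2<\cdots$ with
$$\mathbb P\big(d(L_{n_i},U)<1/i\big)>e^{-(c+1/i)s_{n_i}}.$$
We have $\mathbb P=\int\mathbb P_x\,dx$, and almost every $x$ is regular. So (11) holds along this sequence, and Proposition 8 gives $J_s(U)\le c$. Therefore
$$\underline I=I_s=J_s.$$

Now let $\mathcal C\subset\mathcal D$ be closed and let $a<\inf_{\mathcal C}I_s$. Each $U\in\mathcal C$ is the centre of an open ball $B$ with $\limsup_n s_n^{-1}\log\mathbb P(L_n\in B)\le-a$. Finitely many such balls cover the compact set $\mathcal C$, which gives the upper bound. Together with Lemma 4, this proves Theorem 2 for compact $Z$. ∎

The argument also shows that **(11) holds with $c=I_s(U)$ whenever this value is finite**. We use this in the next section.

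## 5. Proof of Theorem 3 for compact $Z$

Here $j=r$ and $s_n=\binom nr$. By the representation theorem, every dissociated law has the form $[u]$. We prove two statements.

### Step 1. Every pair of kernels in the formula bounds $I_s$ from above

Let $U=[u]$ and $V=[v]\in\mathcal R_{r-1}$, and suppose $c=\int H(u|v)<\infty$. Build both arrays from the same latent variables. The chain rule and data processing give
$$H(U_n|V_n)\le c\binom nr.$$

By Lemma 4 with $\pi^i=U$, there are $\varepsilon_n\to0$ such that the open sets
$$O_n=\{z\in Z_n:d(L(z),U)<\varepsilon_n\}$$
satisfy $U_n(O_n)\to1$. By (1), for large $n$ we have $V_n(O_n)>e^{-c_ns_n}$, for some $c_n\to c$.

Fix such an $n$. The set $O_n$ is open, and $V$ is a limit of laws $\mu^q$ with $q$ of order $r-1$. By the portmanteau theorem, one of these laws satisfies $\mu^q_n(O_n)>e^{-c_ns_n}$.

Under this tilt, the environment on $[n]$ has an absolutely continuous law $\rho$. The remaining variables are uniform and independent of it. Thus
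$$\int\mathbb P_x\big(d(L_n,U)<\varepsilon_n\big)\,\rho(dx)>e^{-c_ns_n}.$$
Since $\rho$-almost every $x$ is regular, (11) holds. Proposition 8 gives $I_s(U)\le c$.

### Step 2. Some pair of kernels attains $I_s$

Let $c=I_s(U)<\infty$, and take $x^n$ and $q^n$ as in (12). For $e\in\binom{[n]}r$, let $u^n_e$ and $v^n_e$ be the images of $q^n_e$ and $\lambda$ under the map
$$t\mapsto w\big((x^n_A)_{A\subsetneq e},\,t\big).$$
By data processing, $H(u_e^n|v_e^n)\le H(q^n_e|\lambda)$.

Regard $a^n=(u^n_e,v^n_e)_e$ as an array with values in the compact space $\mathcal P(Z)^2$, with base point $(\delta_o,\delta_o)$. Along a subsequence, $L(a^n)$ converges to a dissociated law $\Gamma$.

By the representation theorem, $\Gamma$ is generated by a symmetric Borel function $(\hat u,\hat v)$ of $(\xi_A)_{\emptyset\neq A\subseteq[r]}$. Define kernels by integrating out the top variable:
$$u=\int_0^1\hat u\,d\xi_{[r]},\qquad v=\int_0^1\hat v\,d\xi_{[r]}.$$
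Joint convexity of $H$, followed by its lower semicontinuity and the portmanteau theorem, gives
$$\int H(u|v)\le\int H(\hat u|\hat v)\le\liminf_n\binom nr^{-1}\sum_eH(u^n_e|v^n_e)\le c.$$

It remains to identify $[u]$ and $[v]$. For a test function $F$, the map
$$\hat F\big((p_e)_e\big)=\int F\,d\bigotimes_ep_e$$
is continuous, and it is affine in each $p_e$. The top variables of different edges are independent. Hence $[u](F)$ is the $\Gamma$-expectation of $\hat F$ evaluated on the first components.

The corresponding expectation under $L(a^n)$ is $\Phi_F(x^n,q^n)+O(m^2/n)$. By (12), $[u]=U$.

The same argument for the second components gives $[v](F)=\lim_n\Phi_F(x^n,\lambda)$. By Lemma 7, $[v]$ is a limit of tilted laws of order $r$ and cost zero. So $[v]\in\mathcal R_{r-1}$.

Finally, if $I_s(U)=\infty$, Step 1 shows that every pair in the formula has infinite entropy. ∎

## 6. Polish spaces

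Embed $Z$ homeomorphically as a Borel subset of a compact metric space $\bar Z$. We use bars for objects defined over $\bar Z$. Then $\mathcal E$ is the topological subspace of $\bar{\mathcal E}$ consisting of the laws under which $X_{[r]}\in Z$ almost surely.

### Proof of Theorem 2(1)

Every $\mu^q$ lies in $\mathcal E$. So does every $\pi\in\bar{\mathcal E}$ with $h_s(\pi)<\infty$, since then $\pi_n\ll\mu_n$ for large $n$. Hence, on $\mathcal D$,
$$I_s=\bar I_s=\bar J_s=J_s.$$
Moreover $L_n\in\mathcal D$, open subsets of $\mathcal D$ are traces of open subsets of $\bar{\mathcal D}$, and compact subsets of $\mathcal D$ are closed in $\bar{\mathcal D}$. Both bounds therefore follow from the compact case. ∎

### Sufficiency in Theorem 2(2)

Assume $(\mathrm T_j)$. We claim that $\bar J_s(U)<\infty$ implies $U\in\mathcal D$.

Such a $U$ is a limit of laws $\mu^q$, where the tilts $q$ have order $j$ and cost at most some $c<\infty$. Fix $\delta\in(0,1)$ and take $K$ from $(\mathrm T_j)$. Let $q^-$ be $q$ with its level-$j$ measures replaced by $\lambda$.

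Under $q^-$, the environment on $[r]$ is absolutely continuous and the remaining variables are untilted. So $\mu^{q^-}(X_{[r]}\notin K)\le\delta$. The chain rule and data processing give $H(\mu^q_r|\mu_r^{q^-})\le2^rc$. By (1),
$$\mu^q(X_{[r]}\notin K)\le\frac{2^rc+\log2}{\log(1/\delta)}.$$
Since $\bar Z\setminus K$ is open, the same bound holds for $U$. Letting $\delta\to0$ proves the claim.

The level sets of $\bar I_s$ are therefore compact subsets of $\mathcal D$, so $I_s$ is good. If $\mathcal C$ is closed in $\mathcal D$, then its closure in $\bar{\mathcal D}$ adds only points outside $\mathcal D$, where $\bar I_s=\infty$. The upper bound for $\mathcal C$ follows. ∎

### Necessity in Theorem 2(2)

On a Polish space, a sequence satisfying an LDP with a good rate function is exponentially tight [6, Exercise 4.1.10]. So there is a compact $\mathcal K\subset\mathcal D$ with $\mathbb P(L_n\notin\mathcal K)\le e^{-s_n}$ for large $n$.

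Given $\delta>0$, Prokhorov's theorem provides a compact $K\subset Z$ with $V(X_{[r]}\notin K)\le\delta$ for all $V\in\mathcal K$.

Let $q$ be any tilt of order $j-1$. By (2), $H(\mu^q_n|\mu_n)=o(s_n)$. Then (1) gives $\mu^q(L_n\notin\mathcal K)\to0$. By exchangeability,
$$\mu^q(X_{[r]}\notin K)=\lim_n\mathbb E_{\mu^q}\big[L_n(\{z:z_{[r]}\notin K\})\big]\le\delta.$$

Now take $k=r$ labels, and let each $q_A$ be uniform on an arbitrary interval. With probability $r^{-r}$, the vertices $1,\dots,r$ receive the labels $1,\dots,r$ in that order. Hence the average of $\kappa_j(Z\setminus K)$ over every box is at most $r^r\delta$. It follows that $\kappa_j(Z\setminus K)\le r^r\delta$ almost surely. This proves $(\mathrm T_j)$. ∎

### Proof of Theorem 3

Apply the compact case in $\bar Z$. Under $(\mathrm T_r)$ we have $\bar{\mathcal R}_{r-1}\subset\{\bar I_s=0\}\subset\mathcal D$, so $\bar{\mathcal R}_{r-1}=\mathcal R_{r-1}$. A kernel over $\bar Z$ whose law lies in $\mathcal D$ takes values in $\mathcal P(Z)$ almost everywhere. The minimisation problems over $Z$ and over $\bar Z$ therefore coincide. ∎

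## 7. Proof of Theorem 1

Take $r=2$. We use two results of Abraham, Delmas and Weibel [1, Section 1.2], in the undirected setting.

* $\delta_\square(W_i,W)\to0$ if and only if $\mathbb G(k,W_i)\to\mathbb G(k,W)$ in distribution for every $k$.
* $\delta_\square(U,W)=0$ if and only if $U$ and $W$ have almost everywhere equal pullbacks under some measure-preserving maps of $[0,1]$.

By the first result and the representation theorem, $W\mapsto[W]$ is a homeomorphism from $\widetilde{\mathcal W}(Z)$ onto $\mathcal D$. It sends the step graphon of a weighted graph $z$ to $L(z)$.

Represent $\mu=[W]$ by $X_{ij}=w(\xi_i,\xi_j,\xi_{ij})$, where $w(x,y,\cdot)$ pushes $\lambda$ to $W(x,y)$. Then $\kappa_2=W(\xi_1,\xi_2)$, so $(\mathrm T_2)$ says exactly that $W$ is tight.

Under a tilt of order $1$, the $\xi_i$ are i.i.d. with law $\rho=k^{-1}\sum_aq_{\{a\}}$. Hence $\mu^q=[W_\rho]$. Every $\rho$ of finite entropy arises in this way, with $k=1$. These measures are dense in total variation among all $\rho\ll\lambda$, and $\rho\mapsto[W_\rho]$ is continuous for total variation. Thus $\mathcal R_1$ corresponds to $\mathrm{RN}(W)$.

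Since $\binom n2\sim n^2/2$, Theorem 1 follows from Theorems 2 and 3. ∎

For $W\equiv\nu$, the second result above shows that every $v\in\mathrm{RN}(W)$ equals $\nu$ almost everywhere. It also shows that $\int H(u|\nu)$ is the same for all representatives $u$ of $U$. So $I_W(U)=\int H(U|\nu)$, as stated in the introduction.

## 8. Two examples

**All $r$ critical speeds occur.** Let $X_e$ be the vector whose $i$-th coordinate, for $1\le i\le r$, counts the $i$-sets $A\subseteq e$ with $\xi_A<1/2$. Up to $O(1/n)$, the mean of this coordinate under $L_n$ is $\binom ri$ times an average of $\binom ni$ independent fair bits. By Cramér's theorem and the contraction principle, the rate function at each speed $\binom ni$ takes some values in $(0,\infty)$.

**Without tightness, the upper bound for closed sets can fail.** Let $Z=\mathbb N\times[0,1]$. Partition $[0,1]$ into intervals $A_k$ of length $1/(k(k+1))$, and put $W=\delta_{\max(k,l)}\otimes\lambda$ on $A_k\times A_l$.

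Let $\mathcal C_n$ be the compact set of empirical laws of $n$-vertex graphs with all weights in $\{n\}\times[0,1]$. The union $\mathcal C=\bigcup_{n\ge2}\mathcal C_n$ is closed, because a sequence of points of $\mathcal C_n$ with $n\to\infty$ has no convergent subsequence. We have
$$\mathbb P(L_n\in\mathcal C)\ge(n(n+1))^{-n}=e^{-o(n^2)}.$$

On the other hand, the second coordinates of the weights are i.i.d. with law $\lambda$. Take $s_n=\binom n2$, and let $U'$ be the projection of $U$ to the second coordinate. Data processing in the definition of $I_s$, together with the i.i.d. case, gives $I_s(U)\ge\int H(U'|\lambda)$. For $U\in\mathcal C$ the values of $U'$ are atomic, so $I_s=\infty$ on $\mathcal C$. Thus the restriction to compact sets in Theorem 2(1) cannot be removed in general.
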